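# A classification of the graphs with polynomial EPPA numbers

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

This paper classifies the finite graphs that can be made homogeneous at polynomial cost. Let $\Gamma$ be a graph with $n$ vertices. A *partial automorphism* of $\Gamma$ is an isomorphism between two of its induced subgraphs. A *witness* for $\Gamma$ is a finite graph $\Delta$, containing $\Gamma$ as an induced subgraph, such that every partial automorphism of $\Gamma$ extends to an automorphism of $\Delta$. Hrushovski [12] proved that witnesses always exist. The least number of vertices in a witness is the *EPPA number*, $\operatorname{eppa}(\Gamma)$.

Call $\Gamma$ *degenerate* if $\Gamma$ or its complement is a disjoint union of complete graphs. For $n>9$, these are exactly the induced subgraphs of finite homogeneous graphs [8]. Bradley-Williams, Cameron, Hubička and Konečný [1] posed the following two questions, and conjectured that the first has a positive answer.

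**Problem 1.1.**

1. Is $\operatorname{eppa}(\Gamma)$ at least quadratic in $n$ for all non-degenerate graphs $\Gamma$?
2. The cycle $C_n$ satisfies $(\frac18+o(1))n^2\le \operatorname{eppa}(C_n)\le\binom n2$. What is the correct constant?

We answer both by determining the smallest witnesses of every large non-degenerate graph whose EPPA number is polynomial.

A *uniform representation* of $\Gamma$ of *rank* $k$ is a family of distinct $k$-sets $S_x$, one for each vertex $x$, with two properties. First, for each non-empty set $Y$ of vertices, $|\bigcap_{x\in Y}S_x|$ depends only on the isomorphism type of the subgraph induced on $Y$. Second, this number takes different values on edges and non-edges. We call the elements of the sets *tokens*, and write $\operatorname{rk}(\Gamma)$ for the least possible rank.

**Theorem 1.2.** *For every $C\ge1$ there is $n_0$ with the following property. Let $\Gamma$ be a non-degenerate graph with $n\ge n_0$ vertices and $\operatorname{eppa}(\Gamma)\le n^C$. Let $\Delta$ be a smallest witness and $G=\operatorname{Aut}(\Delta)$. Then there are integers $M,r,j$, with $M\ge n^{1/3}$ and $2\le rj\le 4C$, such that:*

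1. *the vertices of $\Delta$ can be identified with the subsets of a disjoint union of $r$ sets of size $M$ that meet each of these sets in $j$ points;*
2. *$G$ is primitive and $\operatorname{Alt}(M)^r\le G\le\operatorname{Sym}(M)\operatorname{wr}\operatorname{Sym}(r)$;*
3. *the subsets corresponding to the vertices of $\Gamma$ form a uniform representation of $\Gamma$.*

**Corollary 1.3.** *A class of graphs has polynomially bounded EPPA numbers if and only if $\operatorname{rk}(\Gamma)$ is bounded on the class.*

The first question in Problem 1.1 has a negative answer, for a simple reason given in Example 1.1.3. The next result shows that there is no other reason.

**Corollary 1.4.** *Let $\Gamma$ be a non-degenerate graph with $n$ vertices, where $n$ is sufficiently large.*

1. *If $\operatorname{eppa}(\Gamma)<n^2/64$, then $\Gamma$ or its complement is the line graph of a triangle-free linear hypergraph that is $2$-uniform or $3$-uniform.*
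2. *We have $\operatorname{eppa}(\Gamma)\ge 2n-\sqrt n$, with equality for the line graph of $K_{a,a}$.*

**Corollary 1.5.** *Fix $d\ge2$, and let $\Gamma$ be a non-degenerate graph with maximum degree $d$, with $e$ edges, and with $n$ vertices, where $n$ is sufficiently large.*

1. *We have $\operatorname{eppa}(\Gamma)=\Theta(n^{\operatorname{rk}(\Gamma)})$, with implied constants depending only on $d$.*
2. *If $\Gamma$ is triangle-free and $e>d^3+d$, then $\operatorname{eppa}(\Gamma)=\binom{dn-e}{d}$.*

*In particular, $\operatorname{eppa}(C_n)=\binom n2$ for all sufficiently large $n$.*

The rest of this section gives examples, context and basic lemmas, and §2 collects the results that we quote. In §3 we study the primitive quotients of a smallest witness. In §4 we prove a result about arbitrary transitive groups that deals with imprimitivity, and §5 completes the proofs. We use the Classification of Finite Simple Groups, and we have not made $n_0$ explicit.

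Logarithms are to base $2$. For a subset $Y$ of a $G$-set, $G_Y$ and $G_{(Y)}$ are the setwise and pointwise stabilizers, and $G^Y$ is the group induced on $Y$.

### 1.1 Basics: Witnesses from uniform representations

The following lemma is a small extension of an argument of Herwig and Lascar [10].

**Lemma 1.1.1.** *If $\Gamma$ has a uniform representation of rank $k$ inside a set $X$ of $m$ tokens, then $\operatorname{eppa}(\Gamma)\le\binom mk$.*

*Proof.* Define a graph on the $k$-subsets of $X$ whose edges are the images under $\operatorname{Sym}(X)$ of the edges of $\Gamma$. It contains $\Gamma$ as an induced subgraph.

Let $\varphi$ be a partial automorphism with domain $Y$, and let $Z\subseteq Y$. Count the tokens that lie in $S_x$ for all $x\in Z$ and for no $x\in Y\setminus Z$. By inclusion–exclusion, this number is unchanged when $(Z,Y)$ is replaced by $(Z\varphi,Y\varphi)$. Hence some permutation of $X$ maps $S_x$ to $S_{x\varphi}$ for all $x\in Y$. ∎

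**Example 1.1.2** ([10]). Suppose that $\Gamma$ has $e$ edges and that all degrees are at most $d$, where $d\ge2$. Let $S_x$ consist of the edges at $x$, together with enough private tokens to make $|S_x|=d$. This is a uniform representation, so $\operatorname{eppa}(\Gamma)\le\binom{dn-e}{d}$.

**Example 1.1.3.** A hypergraph is *linear* if two edges share at most one point. It is then *triangle-free* if any three pairwise intersecting edges have a common point. The edges of a triangle-free linear $k$-uniform hypergraph form a uniform representation of its line graph.

For instance, the line graph of $K_{a,a}$ has $n=a^2$ vertices, is non-degenerate for $a\ge3$, and has EPPA number at most $\binom{2a}2=2n-\sqrt n$.

Note also that a graph and its complement have the same uniform representations. Degenerate graphs have rank at most $2$: use one token for each clique and one private token for each vertex.

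### 1.2 Motivation: On homogeneity

We have $\operatorname{eppa}(\Gamma)=n$ exactly when $\Gamma$ is homogeneous, so Theorem 1.2 is a stability version of Gardiner's classification of the finite homogeneous graphs [8]. For a recent survey of homogeneity see [3]. In general, $\operatorname{eppa}(\Gamma)\le n2^{n-1}$ [7].

The closest earlier work is [1]. There it is shown that $\operatorname{eppa}(\Gamma)\ge5n/4$ for non-degenerate graphs with $n>9$. For maximum degree $d$, the EPPA number is shown to be $\Omega(n^\alpha)$, where $\alpha$ is the largest size of an independent set in a neighbourhood. With Example 1.1.2, this gives the order of growth $n^d$ for triangle-free graphs. A sequel is announced in [1]; we have not seen it, and it may overlap with Corollary 1.4(2).

The groups in Theorem 1.2 are familiar from Cameron's theorem on large primitive groups [2]. Here primitivity is part of the conclusion.

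### 1.3 Methods: Basic lemmas

Let $\Gamma$ be non-degenerate with vertex set $\Lambda$. Let $\Delta$ be a smallest witness with vertex set $\Omega$, and put $G=\operatorname{Aut}(\Delta)$. A *quotient* of $\Omega$ is a $G$-set with more than one point that is the image of $\Omega$ under an equivariant map.

**Lemma 1.3.1.**

1. *A subgroup of $G$ containing an extension of every partial automorphism of $\Gamma$ is transitive on $\Omega$.*
2. *The set $\Lambda$ maps injectively into every quotient.*
3. *In a quotient smaller than $\Omega$, the edges and non-edges of $\Gamma$ lie in a single $G$-orbit on ordered pairs.*

*Proof.* For (1), one orbit of the subgroup contains $\Lambda$, and this orbit induces a witness.

For (2), note that if a quotient map collapses one edge of $\Gamma$ then it collapses all of them, and likewise for non-edges. As $\Gamma$ is non-degenerate, it has an induced path on three vertices, and so does its complement. Hence if two vertices are identified, then all of $\Lambda$ lies in one fibre. The stabilizer of that fibre contradicts (1).

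If (3) failed, then the $G$-images of the edges of $\Gamma$ would make the quotient into a smaller witness. ∎

Our main tool comes from the proof of Cherlin's conjecture by Gill, Liebeck and Spiga [9, §§1.6, 2.1]. In their method of beautiful subsets, homogeneity forces the stabilizer of a suitable subset to induce the full symmetric group. This is then played against a bound on alternating sections. Its first form here is immediate from Lemma 1.3.1(2).

**Lemma 1.3.2.** *If $Y$ is a clique or an independent set of $\Gamma$, then $G^Y=\operatorname{Sym}(Y)$. Hence the group induced by $G$ on any quotient has a section $\operatorname{Alt}(|Y|)$.*

We use the same principle again in §4, with generic tuples in place of cliques.

## 2 Preliminary results

### 2.1 Results on alternating groups

**Lemma 2.1.1** ([9, Lemma 2.1.1]; see also [13, Proposition 5.3.7]). *If $u\ge9$ and $\operatorname{Alt}(u)$ is a section of $\operatorname{GL}_d(q)$, then $d\ge u-2$.*

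**Lemma 2.1.2.** *Let $H$ map onto $\operatorname{Sym}(u)$, where $u\ge9$. Suppose that $H$ acts on some sets of size less than $u$, and on some finite vector spaces of dimension less than $u-2$. Then the subgroup acting trivially on all of them has image containing $\operatorname{Alt}(u)$.*

*Proof.* This subgroup is normal, and by Lemma 2.1.1 the quotient by it has no section $\operatorname{Alt}(u)$. ∎

**Lemma 2.1.3** ([5, Theorem 5.2A]). *Let $N$ be large, let $|X|\ge(\log N)^4$, and let $J$ have index at most $N$ in $\operatorname{Alt}(X)$. Then there is $S\subseteq X$ with $|S|\le\log N$ and*
$$\operatorname{Alt}(X)_{(S)}\le J\le\operatorname{Alt}(X)_S.$$

We call $S$ the *support* of $J$. It is the complement of the longest $J$-orbit.

### 2.2 Results on primitive groups

We use the O'Nan–Scott theorem [5, Chapter 4] and the following consequence of a theorem of Liebeck and Shalev.

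**Lemma 2.2.1** ([14, Theorem 1.3]). *There is a constant $c_0$ such that an almost simple primitive group $Q$ of degree $b_0$ satisfies one of the following:*

1. *$|Q|\le b_0^{c_0}$;*
2. *the socle is $\operatorname{Alt}(M)$, and the action is on subsets or on partitions of an $M$-set;*
3. *the socle is classical, and the action is on subspaces, on pairs of subspaces of complementary dimension, or (for symplectic groups in characteristic $2$) on quadratic forms.*

### 2.3 Results on set systems and graphs

A family of sets is a *sunflower* with *kernel* $Z$ if any two of its members meet exactly in $Z$.

**Lemma 2.3.1.** *Consider a family of $n$ distinct $k$-subsets of an $m$-set, where $m\ge7$.*

1. *If there are at most two pairwise intersection sizes, then $n\le\binom m2$* (Ray-Chaudhuri and Wilson [16]).
2. *If there is only one and $n>k^2$, then the family is a sunflower* (Deza [4]).
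3. *If $k=3$, any two members meet, and $n>3m$, then all members have a common point* (Hilton and Milner [11]).

**Lemma 2.3.2.** *Given $a$ and $h$, there is $\delta>0$ with the following property. Suppose that a graph on $v$ vertices, with $v$ large, has no clique or independent set of size at least $a\log v$. Then every labelled graph on $h'\le h$ vertices is induced by at least $\delta v^{h'}$ of its $h'$-tuples.*

*Proof.* By Erdős and Szemerédi [6], there is $\eta>0$ such that every large graph of order $w$ with edge density outside $(\eta,1-\eta)$ has a clique or independent set of size at least $2a\log w$. By Nikiforov [15], there is $\delta>0$ such that a graph with fewer than $\delta v^{h'}$ induced copies of a given graph has an induced subgraph of such a density on at least $\delta v$ vertices. Together these give the result. ∎

## 3 Primitive quotients

Throughout this section we adopt the hypotheses of Theorem 1.2, with $n$ large in terms of $C$. Our goal is the following proposition, which follows from Lemmas 3.2.1 and 3.3.1.

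**Proposition 3.1.** *Let $\Omega'$ be a quotient on which $G$ acts primitively. Then $P=G^{\Omega'}$ has a composition factor $\operatorname{Alt}(M)$ with $M\ge n^{1/3}$.*

We regard $\Lambda$ as a subset of $\Omega'$ and put $b=|\Omega'|$, so that $n\le b\le n^C$.

### 3.1 The order of $P$

**Lemma 3.1.1.** *We have $\log|P|\ge\frac13(\log n)^2$.*

*Proof.* Put $\Lambda_0=\Lambda$. Given $\Lambda_i$, choose $x_{i+1}\in\Lambda_i$. Let $\Lambda_{i+1}$ be the larger of its sets of neighbours and non-neighbours in $\Lambda_i\setminus\{x_{i+1}\}$. Then $|\Lambda_i|\ge n2^{-i}-1$.

All vertices of $\Lambda_i$ have the same adjacencies to $x_1,\dots,x_i$, so they lie in one orbit of $P_{x_1,\dots,x_i}$. Thus $|P|\ge\prod_i|\Lambda_i|$, where the product is over $0\le i\le\log n-1$. ∎

### 3.2 A reduction

For a positive integer $\kappa$, say that $P$ is *$\kappa$-linear* if the following hold:

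- **(L1)** There are an abelian group $W$ of order at most $n^\kappa$ and distinct subsets $U_x\subseteq W$, for $x\in\Omega'$, of size at most $\kappa$. Moreover, each $g\in P$ is induced by an automorphism of $W$ that maps $U_x$ to $U_{x^g}$ for all $x$.
- **(L2)** The group $P$ has no section $\operatorname{Alt}(u)$ with $u\ge\kappa\log n$.

**Lemma 3.2.1.** *Either the conclusion of Proposition 3.1 holds, or $P$ is $\kappa$-linear for some $\kappa$ depending only on $C$.*

*Proof.* Suppose first that $P$ is affine, with $\Omega'=\mathbb F_p^d$. Take $W=\mathbb F_p^d\oplus\mathbb F_p$ and $U_x=\{(x,1)\}$. Then (L1) holds, and (L2) follows from Lemma 2.1.1, since $d\le C\log n$.

Now let $P$ have socle $T^r$, with $T$ non-abelian simple. Then $r\le\log b$, so $r!\le b^{\log\log b}$. In the diagonal and twisted wreath cases of the O'Nan–Scott theorem we have $|T|^r\le b^2$. Since $|\operatorname{Aut}(T)|\le|T|^2$, this gives $|P|\le b^{4+\log\log b}$, contrary to Lemma 3.1.1.

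Hence $P\le Q\operatorname{wr}\operatorname{Sym}(r)$ in product action, where $r\geq 1$, the group $Q$ is almost simple and primitive of degree $b_0$ with socle $T$, and $b=b_0^r$. Lemma 3.1.1 gives $r\log|Q|\ge(\log b)^2/(4C^2)$, that is,
$$\frac{\log|Q|}{\log b_0}\ \ge\ \frac{\log b}{4C^2}\ =\ \frac{r\log b_0}{4C^2}.\tag{3.1}$$
In particular, case (1) of Lemma 2.2.1 does not occur. We take the other possibilities in turn.

**Case 1: $T=\operatorname{Alt}(M)$ on $j$-subsets.** The points of $\Omega'$ are $rj$-subsets of a set of size $rM$ on which $P$ acts. The members of $\Lambda$ have at most two intersection sizes, one for edges and one for non-edges. By Lemma 2.3.1(1), $n\le\binom{rM}2$. As $r\le C\log n$, we obtain $M\ge n^{1/3}$.

**Case 2: $T=\operatorname{Alt}(M)$ on partitions.** Here $M$ is large by (3.1), and $b_0\ge2^{M/2}$. The left side of (3.1) is then at most $2\log M\le2\log(2\log b)$, a contradiction.

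**Case 3: $T$ is classical.** Let the natural module $V$ have dimension $D$ over a field of order $q$. We have $|Q|\le q^{2D^2}$ and $b_0\ge q^{1/2}$, so (3.1) forces $D$ to be large. In particular, no exceptional graph automorphisms arise.

Passing to perpendicular spaces or annihilators if necessary, each point of the domain of $Q$ is described by one or two subspaces of $V$ or $V^*$, of dimension $e\le D/2$. For the action on quadratic forms we take $e=1$, and use instead the $(D+1)$-dimensional space of forms that polarize to a multiple of the symplectic form.

The standard formulae for the numbers of subspaces give $b_0\ge q^{eD/5}$. Substituting in (3.1) yields $re^2\log q\le200C^2$. Thus $r$, $e$ and $q$ are bounded.

Let $W$ be the direct sum of $r$ copies of $V\oplus V^*$, or of the space of forms. Let $U_x$ be the union of the subspaces describing the $r$ coordinates of $x$. The elements of $P$ are induced by additive automorphisms of $W$, and $|W|\le q^{2(D+1)r}\le b^{11}$. This gives (L1). Finally, $r$ is bounded and $D\le5C\log n$, so Lemma 2.1.1 gives (L2). ∎

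### 3.3 The linear case

**Lemma 3.3.1.** *For fixed $\kappa$ and large $n$, the group $P$ is not $\kappa$-linear.*

*Proof.* Suppose that it is. By (L2) and Lemma 1.3.2, $\Gamma$ has no clique or independent set of size at least $\kappa\log n$. Put $t=\kappa+1$. Let $\delta$ be given by Lemma 2.3.2 with $a=2\kappa$ and $h=2t+1$, and fix a positive $\varepsilon<\min\{\delta\kappa^{-2t},1/(2t)\}$.

Begin with $Z=\emptyset$ and $\Lambda'=\Lambda$. If some $w\in W\setminus Z$ lies in $U_x$ for more than $\varepsilon|\Lambda'|$ vertices $x\in\Lambda'$, then add $w$ to $Z$ and replace $\Lambda'$ by the set of these vertices. This process stops after at most $\kappa$ steps. Writing $v=|\Lambda'|$, we then have:

- $v\ge\varepsilon^\kappa n$;
- $Z\subseteq U_x$ for all $x\in\Lambda'$;
- each $w\notin Z$ lies in $U_x$ for at most $\varepsilon v$ vertices $x\in\Lambda'$.

The sets $U_x$ are distinct and of equal size, so we may choose $u_x\in U_x\setminus Z$ for each $x\in\Lambda'$.

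As $\binom vt>|W|$, two distinct $t$-subsets of $\Lambda'$ give the same sum of elements $u_x$. Cancelling common terms, we obtain distinct vertices $x_1,\dots,x_{2s}$, with $1\le s\le t$, such that
$$u_{x_1}+\dots+u_{x_s}=u_{x_{s+1}}+\dots+u_{x_{2s}}.$$
Since $2t\varepsilon<1$, there is $x_0\in\Lambda'$ such that $U_{x_0}$ contains none of these $2s$ elements.

Call a tuple $(y_0,\dots,y_{2s})$ *dependent* if there are $w_i\in U_{y_i}\setminus U_{y_0}$, for $1\le i\le 2s$, with $w_1+\dots+w_s=w_{s+1}+\dots+w_{2s}$. By (L1) this property is $P$-invariant, and $(x_0,\dots,x_{2s})$ has it. So every tuple in $\Lambda'$ that induces the same labelled graph is dependent. By Lemma 2.3.2 there are at least $\delta v^{2s+1}$ such tuples.

On the other hand, in a dependent tuple the choice of $y_0,\dots,y_{2s-1}$ and $w_1,\dots,w_{2s-1}$ determines $w_{2s}$. This element is not in $Z$, so there are at most $\varepsilon v$ choices for $y_{2s}$. Hence $\Lambda'$ contains at most $\varepsilon\kappa^{2t}v^{2s+1}$ dependent tuples, contrary to the choice of $\varepsilon$. ∎

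## 4 Groups with large alternating quotients

This section makes no reference to graphs. Let $N$ be large, and let $K$ be a finite group all of whose simple quotients are alternating groups of degree at least $(\log N)^4$.

Let $\operatorname{Alt}(X_1),\operatorname{Alt}(X_2),\dots$ be the quotients of $K$ by its maximal normal subgroups, and let $X$ be the disjoint union of the sets $X_i$. Then $K$ induces $\prod_i\operatorname{Alt}(X_i)$ on $X$.

Let $x$ be a point of a transitive $K$-set of size at most $N$. By Lemma 2.1.3, the image of $K_x$ in $\operatorname{Alt}(X_i)$ has a support $S_i(x)$. Put $S(x)=\bigcup_iS_i(x)$. We call a tuple of points *generic* if the sets $S(x)$ of its entries are pairwise disjoint.

**Proposition 4.1.** *If $K$ acts transitively on a set $\Omega$ of size at most $N$, then $K$ is transitive on the generic pairs in $\Omega$.*

### 4.1 Setting up the induction

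We record four elementary facts.

- **(G1)** The group $K$ is perfect. By Lemma 2.1.1, it acts trivially on every set of size at most $2\log N$, and on every finite vector space of dimension at most $\log N$.
- **(G2)** We have $|S(x)|\le\log N$, since the $K$-orbit of $S(x)$ has length at least $2^{|S(x)|}$.
- **(G3)** If an equivariant map sends $x$ to $x'$, then $S(x')\subseteq S(x)$. Hence images of generic tuples are generic.
- **(G4)** Given at most $20(\log N)^2$ points, there is a point $z$ with $S(z)$ disjoint from all of their sets $S(x)$. This follows from (G2) and the action of $K$ on $X$. We call such a point *fresh*.

Put $u=\lceil2\log N\rceil+3$. The inductive step is as follows.

**Lemma 4.1.1.** *Let $\Sigma$ be a transitive $K$-set with $1<|\Sigma|\le N$. Let $L$ be a minimal normal subgroup of $K^\Sigma$, and let $\Sigma'$ be the set of $L$-orbits. Let $10\le t\le3(\log N)^2$. If $K$ is transitive on the generic $(t+u)$-tuples in $\Sigma'$, then it is transitive on the generic $t$-tuples in $\Sigma$.*

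*Proof of Proposition 4.1, given Lemma 4.1.1.* Passing to the orbits of a minimal normal subgroup at least halves the number of points. So we reach a one-point set from $\Omega$ in at most $\log N$ steps. Transitivity holds trivially there, for tuples of length $10+u\lfloor\log N\rfloor$. Applying the lemma at each step, we find that $K$ is transitive on generic $10$-tuples in $\Omega$. Every generic pair extends to such a tuple, by (G4). ∎

For the rest of the section we work under the hypotheses of Lemma 4.1.1. We may replace $K$ by $K^\Sigma$, and we call the elements of $\Sigma'$ *fibres*. By (G4), $K$ is also transitive on generic tuples of fibres of each length less than $t+u$. By (G3), it therefore suffices to fix a generic $t$-tuple of fibres and to show that the generic $t$-tuples lying over it are in one $K$-orbit.

For a fibre $F$, define $W(F)$ as follows.

- If $L$ is abelian, then $W(F)$ is the annihilator of $L_{(F)}$ in the dual space $L^*$. Its dimension is at most $\log N$.
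- If $L$ is non-abelian, then $W(F)$ is the set of simple factors of $L$ that act non-trivially on $F$.

In the second case $|W(F)|\le2\log N$. To see this, select factors one at a time so that each enlarges the orbits on $F$ of the product of those already selected. After at most $\log N$ steps this product is transitive. The product of the remaining members of $W(F)$ centralizes it, so is semiregular and has order at most $N$.

**Lemma 4.1.2.**

1. *Let $(F_1,\dots,F_{t+u})$ be generic and let $1\le i\le t$. Some element of $K$ fixes $F_1,\dots,F_i$, acts trivially on $W(F_1),\dots,W(F_i)$, and maps $F_{i+1}$ to $F_{i+2}$.*
2. *The intersection $W(F)\cap W(F')$ is the same for all generic pairs $(F,F')$.*

*Proof.* Both parts are trivial if $|\Sigma'|=1$. Otherwise the entries of a generic tuple are distinct, since $(F,F)$ cannot share an orbit with a pair of distinct fibres. Every rearrangement of a generic tuple is generic, so the stabilizer of $\{F_1,\dots,F_{t+u}\}$ induces the full symmetric group on this set. Apply Lemma 2.1.2 to the subgroup that permutes $F_{i+1},\dots,F_{i+u}$ and fixes the other entries. This gives (1).

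Taking $i=1$, we see that $W(F_1)\cap W(F_2)=W(F_1)\cap W(F_3)$ for every generic triple. So all pairs within a generic $4$-tuple give the same intersection. Any two generic pairs can each be extended to a generic $4$-tuple by the same pair of fresh fibres, and (2) follows. ∎

The common intersection in (2) is $K$-invariant. As $L$ is minimal normal, it is either trivial (zero or empty), or everything (all of $L^*$, or all the simple factors).

### 4.2 The case where the intersection is trivial

Let $(F_1,\dots,F_t)$ be generic. We claim that $L$ is transitive on $F_1\times\dots\times F_t$, which suffices.

If $L$ is non-abelian, this holds because the sets $W(F_i)$ are pairwise disjoint.

If $L$ is abelian, we must show that the sum of the spaces $W(F_i)$ is direct. Suppose that $w_1+\dots+w_{i+1}=0$, where $w_a\in W(F_a)$, $w_{i+1}\ne0$ and $1\le i<t$. Extend the tuple by fresh fibres, and take the element given by Lemma 4.1.2(1). It fixes $w_1,\dots,w_i$, and hence fixes $w_{i+1}$. Therefore $w_{i+1}\in W(F_{i+1})\cap W(F_{i+2})=0$, a contradiction.

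### 4.3 The remaining non-abelian case

Here $L$ has at most $2\log N$ simple factors. By (G1), $K$ normalizes each of them, so $L$ is simple. Since $K$ is perfect and $\operatorname{Out}(L)$ is solvable, $K=L\times C_K(L)$. Thus we may identify $L$ with one of the groups $\operatorname{Alt}(X_i)$.

For $x\in\Sigma$, the subgroup $L_x$ has index at most $N$ in $L$ and is normalized by $K_x$. Its support is therefore $K_x$-invariant, and so is contained in $S_i(x)$. Hence $L_x$ contains the pointwise stabilizer of $S_i(x)$ in $L$.

Now let $(x_1,\dots,x_t)$ and $(y_1,\dots,y_t)$ be generic, with $y_a=x_a^{l_a}$ and $l_a\in L$. The sets $S_i(x_a)$ are pairwise disjoint, and so are their images $S_i(y_a)$. So some $l\in\operatorname{Alt}(X_i)$ agrees with $l_a$ on $S_i(x_a)$ for every $a$. Then $x_a^l=y_a$ for every $a$, as required.

### 4.4 The remaining abelian case

Here $L$ has dimension at most $\log N$. By (G1) it is central, so it has prime order $p$ and acts regularly on each fibre. There is more than one fibre, since otherwise $K=L$. The argument below is of a kind familiar from the theory of finite covers; compare [17].

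Let $s\in\{t+1,t+2\}$. An element that fixes each entry of a generic $s$-tuple of fibres acts on each of these fibres as an element of $L$. In this way we obtain a subgroup $\mathcal C_s\le L^s$. It contains the diagonal and is invariant under all permutations of the coordinates.

Suppose that $\mathcal C_{t+1}$ is not the diagonal. Subtracting from a non-constant element its image under a suitable transposition gives an element $(l,-l,0,\dots,0)$ with $l\neq0$. So $\mathcal C_{t+1}$ contains all elements with sum zero. It then projects onto $L^t$, and we are done.

Suppose instead that $\mathcal C_{t+1}$ is the diagonal. Then so is $\mathcal C_{t+2}$, and we derive a contradiction in three steps.

**Step 1.** Let $\mathcal F$ be a generic set of $s$ fibres. Its stabilizer induces, on the union of these fibres, a central extension of $\operatorname{Sym}(s)$ by $L$. The last term $R$ of the derived series of this group is $\operatorname{Alt}(s)$ or its double cover. In either case the stabilizer in $R$ of a fibre is perfect, and so acts trivially on that fibre. Thus the orbits of $R$ are $p$ transversals of $\mathcal F$, which we call *canonical*.

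If $s=t+2$, then the stabilizer in $R$ of one fibre is perfect and transitive on the other fibres. So canonical transversals of a generic $(t+2)$-set restrict to canonical transversals of its $(t+1)$-subsets.

**Step 2.** Given a generic pair $(F,F')$, choose a generic $(t+1)$-set containing it. The canonical transversals of this set define a bijection $F\to F'$.

This bijection does not depend on the choice. Indeed, we can pass between any two choices by exchanging one fibre at a time, using fresh fibres at an intermediate stage, so that consecutive sets lie in a common generic $(t+2)$-set. The bijections are therefore permuted naturally by $K$, and they compose correctly on generic triples.

**Step 3.** For arbitrary fibres $F$ and $F'$, choose a fresh fibre $E$ and form the composite $F\to E\to F'$. Two choices $E,E'$ give the same map if $(E,E')$ is generic, by Step 2. Comparing with a third fresh fibre shows that they always give the same map.

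Using a common fresh fibre, we see that these maps compose correctly for all triples of fibres. So they define a $K$-invariant partition of $\Sigma$ into $p$ transversals. The central subgroup $L$ permutes the parts regularly, and hence $K$ has a quotient of order $p$. This contradicts (G1).

This completes the proof of Lemma 4.1.1, and so of Proposition 4.1.

## 5 Proofs of the main results

### 5.1 Proof of Theorem 1.2

Let $K$ be the smallest normal subgroup of $G$ such that $G/K$ has no composition factor $\operatorname{Alt}(M)$ with $M\ge n^{1/3}$. Every simple quotient of $K$ is an alternating group of degree at least $n^{1/3}$. For otherwise we could replace $K$ by the intersection of the $G$-conjugates of the kernel of that quotient.

The group $K$ is transitive on $\Omega$. If not, the set of $K$-orbits would have a primitive quotient on which $G$ acts through $G/K$, contrary to Proposition 3.1.

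We may therefore apply §4 with $N=n^C$. An isomorphism between large alternating groups is induced by a unique bijection of their domains. So conjugation gives an action of $G$ on $X$, and the map $x\mapsto S(x)$ is $G$-equivariant.

We claim that, for some $G$-orbit $X'$ on $X$, the number $|S(x)\cap S(y)\cap X'|$ takes different values on edges and non-edges of $\Gamma$.

Suppose not. Then $|S(x)\cap S(y)|$ is the same for all distinct $x,y\in\Lambda$. It is non-zero, for otherwise Proposition 4.1 would give an element of $K$ mapping an edge to a non-edge. The sets $S(x)$, for $x\in\Lambda$, are either all equal or all distinct. By Lemma 2.3.1(2), any two of them meet in the same non-empty set $Z$.

Every extension of a partial automorphism with at least two vertices in its domain must preserve $Z$. A partial automorphism with a smaller domain is the restriction of one with two vertices in its domain. So $G_Z$ is transitive on $\Omega$, by Lemma 1.3.1(1). This means that $Z\subseteq S(x)$ for all $x\in\Omega$, contrary to (G4). The claim is proved.

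By the claim and Lemma 1.3.1(3), the map $x\mapsto S(x)\cap X'$ is injective on $\Omega$. The orbit $X'$ is a union of $r$ of the sets $X_i$, all of the same size $M\ge n^{1/3}$. As $K$ is transitive on $\Omega$, the size of $S_i(x)$ does not depend on $x$. It therefore takes the same value $j\le\log N$ for all $r$ of these sets.

Since $K$ induces $\operatorname{Alt}(M)^r$ on $X'$, we obtain (1) and the inclusions in (2). The group $G$ is primitive because it permutes the $r$ sets transitively and $j<M/2$. Statement (3) follows from the claim and the fact that all partial automorphisms extend to $G$.

Finally, $rj\ge2$ because $G$ is not $2$-transitive. Also
$$n^C\ge|\Omega|\ge(M/j)^{rj}\ge n^{rj/4},$$
so $rj\le4C$. ∎

### 5.2 Proofs of the corollaries

Whenever we apply Theorem 1.2 we write $m=rM$ and $k=rj$, and we let $(S_x)$ be the uniform representation that it provides. Then
$$\operatorname{eppa}(\Gamma)=\binom Mj^r\ge\Big(\frac mk\Big)^k\qquad\text{and}\qquad n\le\binom m2,\tag{5.1}$$
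where the second inequality is Lemma 2.3.1(1).

*Proof of Corollary 1.3.* A graph of rank $k$ has EPPA number at most $(kn)^k$, by Lemma 1.1.1. Conversely, suppose that $\operatorname{eppa}(\Gamma)\le n^C$ throughout the class. Its large non-degenerate members have rank at most $4C$, and its degenerate members have rank at most $2$. Only finitely many other graphs remain, and each has finite rank by Example 1.1.2. ∎

*Proof of Corollary 1.4.* (1) Apply Theorem 1.2 with $C=2$. If $k\ge4$, then (5.1) gives $\operatorname{eppa}(\Gamma)\ge m^4/256>n^2/64$. So $k\in\{2,3\}$. Now (5.1) gives $m^2/4<n^2/64$, so $n>4m$.

Consider the two pairwise intersection sizes.

- If they are $1$ and $2$, then $k=3$, and all the sets share a token by Lemma 2.3.1(3). Deleting it gives a uniform representation of rank $2$. This yields a witness of size $\binom{m-1}2<(m/3)^3$, which is impossible.
- If they are $0$ and $2$, then $k=3$ and intersecting is an equivalence relation on the sets. So $\Gamma$ is degenerate, which is excluded.

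Thus the sizes are $0$ and $1$, and $\Gamma$ or its complement is the line graph of a linear $k$-uniform hypergraph. As $kn>2m$, some token lies in three of the sets. By uniformity, any three pairwise intersecting sets have a common token. So the hypergraph is triangle-free.

(2) Suppose that $\operatorname{eppa}(\Gamma)<2n$. By (5.1), $k=2$. By the proof of (1), the sets $S_x$ are the $n$ edges of a triangle-free graph $\Theta$ on $m$ points.

Suppose that $r=2$. Then $\Theta$ is a subgraph of $K_{M,M}$ with more than $M^2/2$ edges, so it contains $K_{4,4}$ by the Kővári–Sós–Turán theorem. In $K_{4,4}$ there are two disjoint paths of length $2$ with centres on the same side. There are also two with centres on opposite sides. The two configurations induce isomorphic subgraphs of $\Gamma$, but no element of $\operatorname{Sym}(M)\operatorname{wr}\operatorname{Sym}(2)$ maps one to the other.

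Hence $r=1$. Mantel's theorem gives $m\ge2\sqrt n$, and so $\operatorname{eppa}(\Gamma)=\binom m2\ge2n-\sqrt n$. The equality statement follows from Example 1.1.3. ∎

*Proof of Corollary 1.5.* By Example 1.1.2 we have $\operatorname{eppa}(\Gamma)\le(dn)^d$, so Theorem 1.2 applies with $C=d+1$. Let $I$ be an independent set of size at least $n/(d+1)$. By Lemma 2.3.1(2), the sets $S_y$ with $y\in I$ form a sunflower, with kernel $Z$ say. In particular $m\ge n/(d+1)$.

(1) The lower bound follows from (5.1), since $k\ge\operatorname{rk}(\Gamma)$. The upper bound is Lemma 1.1.1.

(2) Comparing (5.1) with $(dn)^d$ gives $k\le d$.

Let $x$ be any vertex. For all but at most $d+1+k$ vertices $y\in I$, the pair $x,y$ is a non-edge and $S_x\cap S_y\subseteq Z$. Since non-edges have intersection size $|Z|$, it follows that $Z\subseteq S_x$. Thus the sets of non-adjacent vertices meet exactly in $Z$, and the sets of adjacent vertices have $c\ge1$ further tokens in common.

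Let $v$ be a vertex of degree $d$. Its neighbours are pairwise non-adjacent, so $k\ge|Z|+cd$. Hence $k=d$, $c=1$ and $Z=\emptyset$. As $\Gamma$ is triangle-free, no token lies in three of the sets, and so $m\ge dn-e$.

It remains to show that $r=1$. Colour each edge of $\Gamma$ according to which of the $r$ sets of size $M$ contains its token. The edges at $v$ account for all the tokens of $S_v$, so they have all $r$ colours. Since $e>d^3+d$, some edge $f$ has both ends at distance greater than $2$ from $v$.

If $r\ge2$, choose edges $vx$ and $vx'$ such that only the first has the same colour as $f$. There is a partial automorphism fixing $v$ and the ends of $f$, and mapping $x$ to $x'$. No element of $\operatorname{Sym}(M)\operatorname{wr}\operatorname{Sym}(r)$ extends it, a contradiction.

Thus $\operatorname{eppa}(\Gamma)=\binom md\ge\binom{dn-e}d$, and Example 1.1.2 gives equality. For $C_n$ we have $d=2$ and $e=n$. ∎
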